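\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\Large\bf Efficient Covariate Adjustment Under Every Randomization\\[2mm] Scheme That Supports an Unadjusted Analysis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ye, Shao, Yi and Zhao proved that the analysis of heterogeneous covariance (ANHECOVA) has the same limit law under all schemes that attain the target allocation in finitely many strata. Under a further condition that excludes minimization, they proved that it is the best linear adjustment. We give one version of ANHECOVA, with one standard error, that attains the semiparametric efficiency bound for every population with square-integrable responses. It does so under every scheme for which the allocation proportions converge to positive limits and the unadjusted, possibly post-stratified, means are root-$n$ consistent for all such responses. The randomization covariates may be continuous and the limiting proportions may miss their targets. When these covariates take infinitely many values, the root-$n$ condition is also necessary for ANHECOVA to be valid with all admissible working models. If the rate is relaxed by any diverging factor, there may be no root-$n$ consistent estimator at all. Finally, we prove that Pocock--Simon's minimization with equal allocation can inflate the variance of unadjusted and margin-adjusted estimators by an arbitrarily large factor.
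\end{abstract}

\noindent{\it Keywords:} Analysis of covariance; Covariate-adaptive randomization; Minimization; Semiparametric efficiency; Uniform boundedness; Universality.

\section{Introduction}

Baseline covariates enter a randomized trial twice, in the assignment of treatments and in the analysis. The two uses interact, since the assignment scheme changes the sampling distribution of most estimators. Ye et al.\ (2023), hereafter YSYZ, found a way to separate them. Their ANHECOVA estimator fits one linear model per arm and includes every joint level of the randomization covariate $Z$. Its limit law is then the same for a whole class of schemes (their Theorem 2), a property they call \emph{universality}. For a smaller class it is also the best linearly adjusted estimator (their Theorem 3).

Regulatory guidance, as quoted by YSYZ, asks that an adjusted analysis rest on about the same assumptions as an unadjusted one. We take this request literally and ask how much can be obtained from it.

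\subsection{Three questions about covariate adjustment}

\noindent{\bf 1. Range of schemes.} {\em Under which schemes does a single inference procedure work?}

YSYZ require $Z$ to have finitely many levels and the allocation in each level to converge to the target. Finitely many strata are also assumed by Ye, Yi and Shao (2022), and in the extensions to nonlinear and nonparametric adjustment by Rafi (2023) and Bannick et al.\ (2025). This excludes matching, rerandomization, and sequential balancing of continuous covariates (Ma et al., 2024; Zhang, 2026), which have been analyzed one family at a time. Convergence to the target is a restriction too. It can fail under unequal allocation (Liu, Hu and Ma, 2025), and simulations indicate that it fails for minimization (Fang and Ma, 2026; Tao and Zhang, 2026).

\medskip\noindent{\bf 2. Optimality.} {\em Is that procedure the best one under each of these schemes?}

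The comparisons of YSYZ and Bannick et al.\ (2025) need stratum imbalances that are asymptotically normal and independent across strata. Lower bounds of the type of Hahn (1998) are known for very general designs (Armstrong, 2022; Li and Simchi-Levi, 2026). They are known to be attained for particular classes, such as stratified designs (Rafi, 2023), finely stratified designs (Bai et al., 2023), and the batched designs of Li and Simchi-Levi (2026). Middleton (2018) treats linear adjustment for general designs, but uses the known assignment law. We know of no earlier estimator shown to attain the bound over general designs without knowledge of the design.

\medskip\noindent{\bf 3. Margins or joint levels.} {\em Under minimization, is it safe to adjust only for the margins that were balanced?}

The simple randomization standard errors were conservative under minimization in the simulations of YSYZ. Zhao et al.\ (2024) later found variance inflation by simulation, for biased-coin probabilities below $0.8$. Zhao and Hu (2026) computed the inflation for a different design that balances one continuous feature. We know of no proof for minimization itself, and of no result on how large its inflation can be.

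\subsection{Our contributions}

Theorem \ref{thm:univ} establishes universality for an arbitrary $Z$. Beyond convergence of the allocation proportions, it assumes about the scheme only that the unadjusted benchmark is root-$n$ consistent. The imbalances need not have a limit law, moments, or any independence structure. The scheme may even use earlier responses. Corollary \ref{cor:one} gives one explicit estimator to which the theorem applies for every population with finite response variances.

Theorem \ref{thm:opt} shows that this estimator is optimal among all estimators. It also extends the comparison with linear adjustments in Theorem 3(ii) of YSYZ to schemes such as minimization. Theorem \ref{thm:sharp} shows that the root-$n$ condition is necessary, and that the exponent in our restriction on the number of regressors cannot be improved. Theorem \ref{thm:min} answers the third question in the negative: the inflation is unbounded, even for biased-coin probabilities close to one.

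The main device is the uniform boundedness principle. Root-$n$ consistency for each response separately forces a bound on the imbalance that is uniform over responses, and a Gaussian averaging argument extends this bound to any number of regressors. Both tools are classical in functional analysis. Once the bound is available, we follow the series argument of Newey (1997). The lower bound in Theorem \ref{thm:opt}(i) follows Armstrong (2022); what is new there is its attainment.

The setting is described in \S2 and the general theory in \S3. Minimization is treated in \S4, and \S5 concludes. All proofs are in the supplementary material.

\section{Trial Design and Working Models}

\subsection{Sample}

There are $k$ arms with potential responses $Y^{(1)},\dots,Y^{(k)}$, and the target is $\theta=(\theta_1,\dots,\theta_k)^T$, where $\theta_t=E(Y^{(t)})$. The vector $X\in\mathbb{R}^d$ collects the baseline covariates. Its sub-vector $Z$ is used in randomization and may be discrete, continuous, or all of $X$. We write $L^2(Z)\subset L^2(X)$ for the spaces of square-integrable functions of $Z$ and $X$, and $\Pn$ for the average over the $n$ patients.
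\begin{itemize}
\item[(A1)] The vectors $(Y_i^{(1)},\dots,Y_i^{(k)},X_i)$ are independent and identically distributed, and $E\{(Y^{(t)})^2\}<\infty$ for all $t$.
\end{itemize}

\subsection{Treatment assignments}

Patient $i$ receives $A_i\in\{1,\dots,k\}$, and $Y_i=Y_i^{(A_i)}$ is observed. Let $S$ be a function of $Z$ with finitely many levels, each of positive probability. It may be constant. Let $n(s)$ count the patients with $S_i=s$, and let $n_t(s)$ count those among them in arm $t$. The scheme may change with $n$.
\begin{itemize}
\item[(A2)] (i) Given all covariates, all potential responses, and $A_1,\dots,A_{i-1}$, the law of $A_i$ is a prescribed function of $Z_1,\dots,Z_n$ and $(A_j,X_j,Y_j)$, $j<i$.

(ii) There are constants $\pi_t(s)>0$ such that, for every Borel set $B$,
\[
\Pn I(A=t,S=s,Z\in B)\to\pi_t(s)P(S=s,Z\in B)\quad\text{in probability.}
\]
\end{itemize}
The limits $\pi_t(s)$ need not be known or equal to any target. We call a scheme \emph{covariate-adaptive} if the law in (i) involves only the $Z_j$'s and the earlier assignments. With $0/0=0$, define
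\[
w_{ti}=I(A_i=t)\frac{n(S_i)}{n_t(S_i)},\qquad
G_{nt}f=\frac1{\sqrt n}\sum_{i=1}^n(w_{ti}-1)f(X_i).
\]
Our benchmark is the post-stratified mean $\Pn(w_tY)$. For constant $S$ it is the sample mean $\bar Y_t$, that is, the ANOVA estimator.
\begin{itemize}
\item[(A3)] For each $t$ and each $f\in L^2(Z)$, $G_{nt}f=O_p(1)$.
\end{itemize}
For a covariate-adaptive scheme satisfying (A2), condition (A3) holds \emph{if and only if the benchmark is root-$n$ consistent for all square-integrable responses}. One direction follows by taking $Y^{(t)}=f(Z)$, and the other is Lemma \ref{lem:lln}(ii).

If $Z$ has finitely many levels, take $S=Z$. Then (A3) is automatic, and (A2)(ii) says only that $n_t(z)/n(z)$ has some positive limit. All schemes in Theorem 2 of YSYZ are therefore covered. By the ergodic theorem, so is any form of minimization whose marginal imbalances form an irreducible positive recurrent chain and whose assignment probabilities are bounded away from zero.

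For constant $S$ and any constants $\pi_t$,
\begin{equation}\label{eq:id}
G_{nt}f=\frac{n}{n_t}\,\frac1{\sqrt n}\sum_{i=1}^n\{I(A_i=t)-\pi_t\}\{f(X_i)-\Pn f\},
\end{equation}
where $n_t>0$ is the size of arm $t$. Hence (A2)(ii) and (A3) both hold if, for some $\pi_t>0$,
\begin{equation}\label{eq:suff}
n^{-1/2}\sum_{i=1}^n\{I(A_i=t)-\pi_t\}f(Z_i)=O_p(1)\qquad\text{for all }f\in L^2(Z).
\end{equation}
This is the case when, given the $Z_j$'s, the indicators $I(A_i=t)$ have mean $\pi_t$ and a covariance matrix with bounded eigenvalues, as for matched pairs. It remains true after rerandomization with acceptance probability bounded away from zero. Zhang (2026) and Zhao and Hu (2026) prove \eqref{eq:suff} for sequential procedures that balance continuous covariates.

\subsection{Working models}

A working model is a vector $\phi_n$ of $p_n$ functions in $L^2(X)$, together with a ridge parameter $\lambda_n\ge0$, such that $J_n=E(\phi_n\phi_n^T)+\lambda_nI$ is invertible. Define the population fit and the maximal leverage by
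\[
m_{nt}=\phi_n^TJ_n^{-1}E(\phi_nY^{(t)}),\qquad
\zeta_n^2=\operatorname{ess\,sup}\,\phi_n^TJ_n^{-1}\phi_n .
\]
\begin{itemize}
\item[(A4)] (i) There is a closed linear space $\cL$ with $L^2(Z)\subset\cL\subset L^2(X)$ such that each $m_{nt}$ converges in $L^2$ to the projection $m_t$ of $Y^{(t)}$ on $\cL$.

(ii) Either $\phi_n$ does not depend on $n$ and $\lambda_n=0$, or $p_n\zeta_n^2=o(n)$.
\end{itemize}
No rate is required in (i). For $\lambda_n=0$, it holds for any nested models whose union has a closure $\cL$ containing $L^2(Z)$. The inclusion $L^2(Z)\subset\cL$ is the general form of the advice of YSYZ to include all joint levels of $Z$. Their model is the fixed model with $\cL$ spanned by $1$ and $X$, where $X$ contains the dummy variables of $Z$.

\section{Methodology and Theory}

\subsection{Estimation}

In each arm we fit the working model by weighted least squares and use the fit to correct the benchmark:
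\begin{equation}\label{eq:est}
\hat m_t=\phi_n^T\{\Pn(w_t\phi_n\phi_n^T)+\lambda_nI\}^{-1}\Pn(w_t\phi_nY),\qquad
\hat\theta_t=\Pn\{w_t(Y-\hat m_t)+\hat m_t\}.
\end{equation}
A generalized inverse is used if necessary. For constant $S$, $\lambda_n=0$ and $\phi_n=(1,X^T)^T$, the vector $\hat\theta$ is exactly the ANHECOVA estimator of YSYZ, so we keep the name. The assignment rule does not appear in \eqref{eq:est}.

\subsection{Universality}

Let $m=(m_1,\dots,m_k)^T$, $e_t=Y^{(t)}-m_t(X)$, and
\begin{equation}\label{eq:V}
V=\diag\big[E\{e_t^2/\pi_t(S)\}\big]+\var\{m(X)\}.
\end{equation}

\begin{theorem}[Universality]\label{thm:univ}
Under (A1)--(A4), for each $t$,
\begin{equation}\label{eq:lin}
\hat\theta_t=\Pn(w_te_t+m_t)+o_p(n^{-1/2}),
\end{equation}
and $\sqrt n(\hat\theta-\theta)\to N(0,V)$ in distribution.
\end{theorem}

The scheme affects the limit only through the proportions $\pi_t(s)$. In the setting of YSYZ, $V$ is their optimal matrix $V_{\rm SR}$.

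Condition (A4) involves the unknown population, but one choice satisfies it for all populations. Partition $\mathbb{R}^d$ into the dyadic cubes of side $2^{-j}$ in $[-j,j)^d$ and one remaining cell. Let $j=j_n\to\infty$ so slowly that the number of cells is $o(\sqrt n)$. Take the cell indicators as $\phi_n$, and $\lambda_n=n^{-1/2}$. On a cell $C$ the fit is
\begin{equation}\label{eq:hist}
\hat m_t=\sum_{i:X_i\in C}w_{ti}Y_i\Big/\Big(\sqrt n+\sum_{i:X_i\in C}w_{ti}\Big).
\end{equation}

\begin{corollary}[One estimator for all populations]\label{cor:one}
The model \eqref{eq:hist} satisfies (A4) with $\cL=L^2(X)$ for every population satisfying (A1). Hence, under (A1)--(A3) alone, $\sqrt n(\hat\theta-\theta)\to N(0,V_*)$, where $V_*$ is \eqref{eq:V} with $m_t=E(Y^{(t)}\mid X)$.
\end{corollary}

\subsection{Optimality}

We make two comparisons. The first is with all estimators, under local perturbations of the population. Let $h=(h_0,\dots,h_k)$ consist of bounded functions with $E\{h_0(X)\}=0$ and $E\{h_t(X,Y^{(t)})\mid X\}=0$. Under $P_{n,h}$, the law of $X$ is multiplied by $1+h_0/\sqrt n$, and that of $Y^{(t)}$ given $X$ by $1+h_t/\sqrt n$. The assignment rule is unchanged, and the target becomes $\theta_{n,h}$. An estimator $\tilde\theta$ is \emph{regular} if $\sqrt n(\tilde\theta-\theta_{n,h})$ has the same limit law under $P_{n,h}$ for all $h$.

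The second comparison is at a fixed population, with the linear class of YSYZ:
\begin{equation}\label{eq:class}
\tilde\theta_t=\bar Y_t-\hat b_t^T(\bar W_t-\bar W),\qquad t=1,\dots,k.
\end{equation}
Here $W$ is a fixed vector of functions in $\cL$, $\bar W_t$ and $\bar W$ are its means in arm $t$ and in the whole sample, and $\hat b_t$ converges in probability to a constant $b_t$. The class contains ANOVA and ANCOVA. For this comparison the imbalance must be centered in some sense.
\begin{itemize}
\item[(A5)] The scheme is covariate-adaptive, $S$ is constant, and one of the following holds.

(a) Given the $Z_j$'s, the law of the assignments is invariant under relabeling of the arms.

(b) $P(A_i=t\mid Z_1,\dots,Z_n)=\pi_t$, and each sequence in \eqref{eq:suff} is uniformly integrable.

(c) $Z$ has finitely many levels and, given the $Z_j$'s, the vector of all $\sqrt n\{n_t(z)/n(z)-\pi_t\}$ converges to a fixed centered normal law.
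\end{itemize}

\begin{theorem}[Optimality]\label{thm:opt}
Assume (A1)--(A4).
\begin{itemize}
\item[(i)] If $\cL=L^2(X)$, then $\hat\theta$ is regular, and the limit law of every regular estimator is the convolution of $N(0,V_*)$ with some law. Moreover, for every estimator $\tilde\theta$ and every loss $\ell\ge0$ with closed, convex, symmetric sublevel sets,
\[
\sup_{H\ {\rm finite}}\ \liminf_{n\to\infty}\ \max_{h\in H}E_{n,h}\,\ell\{\sqrt n(\tilde\theta-\theta_{n,h})\}\ge E\,\ell\{N(0,V_*)\}.
\]
\item[(ii)] If (A5) holds and $\tilde\theta$ is in class \eqref{eq:class}, then $\sqrt n(\tilde\theta-\theta)$ is tight. Each of its limits in distribution along a subsequence, $\xi$, satisfies $E\,\ell(\xi)\ge E\,\ell\{N(0,V)\}$ for every convex $\ell:\mathbb{R}^k\to[0,\infty)$.
\end{itemize}
\end{theorem}

Case (c) includes condition (C3) of YSYZ, so part (ii) with $\ell(x)=(c^Tx)^2$ contains their Theorem 3(ii). Case (a) includes Pocock--Simon's minimization with equal allocation and the squared imbalance criterion, for which \eqref{eq:suff} holds by Hu and Zhang (2020) and Hu, Ye and Zhang (2023). The competing estimator need not be asymptotically normal.

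Some centering condition is needed in part (ii). Let $X=Z$ be a fair Bernoulli variable, $Y^{(1)}=Z$ and $Y^{(2)}=0$. Give arm 1 exactly $\lfloor n/4\rfloor$ patients from each stratum whenever possible, and give arm 2 the rest. Condition (C2) of YSYZ holds. Yet ANOVA has zero error with probability tending to one, while the ANHECOVA contrast has asymptotic variance $1/4$. So their (C2) alone does not guarantee a gain at each population, contrary to a remark after their Theorem 3. In this example ANOVA is superefficient and not regular.

\subsection{Necessity of the conditions}

\begin{theorem}[Sharpness]\label{thm:sharp}\
\begin{itemize}
\item[(i)] Let a covariate-adaptive scheme satisfy (A2), and let $L^2(Z)$ be infinite-dimensional. Then (A3) holds if and only if $\hat\theta$ is root-$n$ consistent for all square-integrable responses and all nested sequences of working models that have $\lambda_n=0$, have a dense union in $L^2(Z)$, and satisfy (A4)(ii).
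\end{itemize}
In (ii) and (iii), $k=2$, $S$ is constant, and $X=Z$ is uniform on $(0,1)$.
\begin{itemize}
\item[(ii)] For any $\nu_n\to\infty$, there is a scheme satisfying (A2) and (A5)(a), with $G_{nt}f=O_p(\nu_n)$ for all $f\in L^2(Z)$, under which no estimator is root-$n$ consistent for all square-integrable responses.
\item[(iii)] Let $\lambda_n=0$ and let $\phi_n$ consist of the indicators of $K_n$ equal intervals, so that $p_n\zeta_n^2=K_n^2$. If $K_n/\sqrt n\to\infty$ and $K_n\log n=o(n)$, then there are a scheme satisfying (A2), (A3) and (A5)(a), and a square-integrable response, for which $\hat\theta$ is not root-$n$ consistent.
\end{itemize}
\end{theorem}

Theorems \ref{thm:univ} and \ref{thm:sharp}(i) give a dichotomy for covariate-adaptive schemes satisfying (A2). If $Z$ has finitely many levels, ANHECOVA with $S=Z$ needs no rate of balance. Otherwise, it is valid with all admissible models exactly when the benchmark is root-$n$ consistent. Part (ii) applies even to estimators that know the scheme. It shows that the direct analogue of condition (C2) of YSYZ is not enough for a continuous $Z$.

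\subsection{Robust standard error}

Let $\hat\Sigma_m$ be the sample covariance matrix of $(\hat m_1(X_i),\dots,\hat m_k(X_i))^T$ over all patients, and set
\[
\hat V=\diag\big[\Pn\{w_t^2(Y-\hat m_t)^2\}\big]+\hat\Sigma_m .
\]

\begin{corollary}\label{cor:se}
Under (A1)--(A4), $\hat V\to V$ in probability.
\end{corollary}

Let $g$ be differentiable at $\theta$ with a continuous gradient $\dot g$ and $\dot g(\theta)^TV\dot g(\theta)>0$. By the delta method, the interval
\[
g(\hat\theta)\pm z_{\alpha/2}\{\dot g(\hat\theta)^T\hat V\dot g(\hat\theta)/n\}^{1/2}
\]
has asymptotic coverage $1-\alpha$ under every scheme satisfying (A2) and (A3). This covers differences, ratios and odds ratios.

\section{Exact Results for Minimization}

Adjusting only for the margins of $Z$ violates the requirement $L^2(Z)\subset\cL$. We now show how much this can cost.

Consider two arms, coded $T_i=\pm1$, and three equally weighted factors with two, two and three levels. Let $\chi(z)\in\mathbb{R}^7$ be the vector of level indicators of stratum $z$, and let $\Lambda_n=\sum_{i\le n}T_i\chi(Z_i)$. The method of Pocock and Simon (1975) chooses, with probability $\rho\in(1/2,1)$, the arm that minimizes $\|\Lambda_n\|^2$, and breaks ties with a fair coin. With $q=2\rho-1$,
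\begin{equation}\label{eq:ps}
E(T_n\mid Z_n,\text{past})=-q\,\sgn\{\chi(Z_n)^T\Lambda_{n-1}\}.
\end{equation}

\begin{theorem}[Unbounded variance inflation]\label{thm:min}
There is a set $\mathcal{E}\subset(1/2,1)$, with finitely many points in each interval $[\rho_0,1)$, $\rho_0>1/2$, such that the following holds for every $\rho\notin\mathcal{E}$ and every $M<\infty$. There is a population with all twelve strata of positive probability and bounded responses $Y^{(1)}=Y^{(2)}$, for which the asymptotic variance of the ANOVA contrast under \eqref{eq:ps} is at least $M$ times its positive value under simple randomization. The same holds for ANCOVA and ANHECOVA with the main effects of the three factors.
\end{theorem}

Consequently, tests that use these estimators with simple randomization standard errors can have asymptotic type I error arbitrarily close to one. Theorem \ref{thm:univ} with $S=Z$ applies to the same populations.

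The cause is a rare level, such as a small center. A single patient at that level moves the marginal imbalances to a part of the state space that is not symmetric in the two arms. Until the next rare patient arrives, the common strata accumulate imbalance at a linear rate, while all margins stay balanced.

\section{Recommendation and Discussion}

We recommend taking $S$ to be the joint levels of the discrete randomization factors, using a working model that grows to include all functions of $Z$, and reporting \eqref{eq:est} with $\hat V$. Under (A2) and (A3), no calculation specific to the scheme is then needed.

Our results are asymptotic for a fixed population. Theorem \ref{thm:univ} holds without a rate of approximation, so it gives no guarantee that is uniform over populations and no rule for choosing the model in a small trial. The estimator \eqref{eq:hist} shows what is possible in principle, and smoother models are likely to do better in practice. Convergence of the allocation proportions is assumed, and we have not verified it for every variant of minimization. The population in Theorem \ref{thm:min} has strongly dependent factors and a rare level, and we do not know whether $\mathcal{E}$ is empty.

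\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv preprint.

Bai, Y., Liu, J., Shaikh, A. M. and Tabord-Meehan, M. (2023). On the efficiency of highly stratified experiments. arXiv:2307.15181.

Bannick, M. S., Shao, J., Liu, J., Du, Y., Yi, Y. and Ye, T. (2025). A general form of covariate adjustment in randomized clinical trials. arXiv:2306.10213.

Chung, K. L. (1967). {\it Markov Chains with Stationary Transition Probabilities}, 2nd ed. Springer.

Efron, B. (1971). Forcing a sequential experiment to be balanced. {\it Biometrika} 58, 403--417.

Fang, H. and Ma, W. (2026). A general (non-Markovian) framework for covariate adaptive randomization: achieving balance while eliminating the shift. arXiv:2602.22648.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. {\it Econometrica} 66, 315--331.

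Hajek, B. (1982). Hitting-time and occupation-time bounds implied by drift analysis with applications. {\it Adv. Appl. Probab.} 14, 502--525.

Hall, P. and Heyde, C. C. (1980). {\it Martingale Limit Theory and Its Application}. Academic Press.

Hu, F., Ye, X. and Zhang, L.-X. (2023). Multi-arm covariate-adaptive randomization. {\it Sci. China Math.} 66.

Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs. arXiv:2004.02994.

Li, J. and Simchi-Levi, D. (2026). Semiparametric efficiency in sequential experiments: characterization and design via average propensity. arXiv:2606.31190.

Liu, X., Hu, F. and Ma, W. (2025). The properties of covariate-adaptive randomization procedures with possibly unequal allocation ratio. {\it Ann. Appl. Statist.}

Ma, W., Li, P., Zhang, L.-X. and Hu, F. (2024). A new and unified family of covariate adaptive randomization procedures and their properties. {\it J. Amer. Statist. Assoc.} 119.

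Meyn, S. and Tweedie, R. L. (2009). {\it Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.

Middleton, J. A. (2018). A unified theory of regression adjustment for design-based inference. arXiv:1803.06011.

Newey, W. K. (1997). Convergence rates and asymptotic normality for series estimators. {\it J. Econometrics} 79, 147--168.

Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. {\it Biometrics} 31, 103--115.

Rafi, A. (2023). Efficient semiparametric estimation of average treatment effects under covariate adaptive randomization. arXiv:2305.08340.

Tao, Y. and Zhang, L.-X. (2026). An improved minimization method: eliminating shift and variance inflation while maintaining marginal balance. arXiv:2611.08378.

van der Vaart, A. W. and Wellner, J. A. (1996). {\it Weak Convergence and Empirical Processes}. Springer.

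Ye, T., Shao, J., Yi, Y. and Zhao, Q. (2023). Toward better practice of covariate adjustment in analyzing randomized clinical trials. {\it J. Amer. Statist. Assoc.} 118; arXiv:2009.11828.

Ye, T., Yi, Y. and Shao, J. (2022). Inference on the average treatment effect under minimization and other covariate-adaptive randomization methods. {\it Biometrika} 109, 33--47.

Zhang, L.-X. (2026). Covariate-adaptive randomization in clinical trials without inflated variances. arXiv:2602.10760.

Zhao, Z. and Hu, F. (2026). Discretization in covariate-adaptive randomization: gains and losses. arXiv:2609.11012.

Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2024). Consistent covariances estimation for stratum imbalances under minimization method for covariate-adaptive randomization. {\it Scand. J. Statist.} 51, 861--890.
\par}

\clearpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
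\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}

\section{Four Lemmas}

The norm $\|\cdot\|$ is the $L^2$ norm for scalar functions and the Euclidean norm for vectors. For a function $F$ of $X$ and the potential responses, write $\bar F=E(F\mid Z)$ and $\tilde F=F-\bar F$.

Let $\cF_i$ be generated by $Z_1,\dots,Z_n$, by $A_1,\dots,A_{i+1}$, and by the covariates and potential responses of patients $1,\dots,i$. By (A2)(i), given $\cF_{i-1}$, the covariates and potential responses of patient $i$ have their conditional law given $Z_i$. For a covariate-adaptive scheme this remains true when all assignments are added to $\cF_0$, and in that case we add them.

\begin{lemma}\label{lem:ub}
Let $T_n$ be linear maps from $L^2(Z)$ to random variables, each continuous in probability. Suppose that $T_nf=O_p(1)$ for every $f$. Then, for any nonrandom $f_{n1},\dots,f_{nd_n}\in L^2(Z)$,
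\[
\sum_{j}(T_nf_{nj})^2=O_p\Big(\sum_j\|f_{nj}\|^2\Big).
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. The sets $\{f:\sup_nP(|T_nf|>M)\le\epsilon/2\}$, $M=1,2,\dots$, are closed and cover $L^2(Z)$. By Baire's theorem one of them contains a ball. Subtracting its center and rescaling gives a constant $M$ with
\[
P(|T_nf|>M\|f\|)\le\epsilon\qquad\text{for all $n$ and $f$.}
\]
Let $v=(T_nf_{nj})_j$ and $\sigma^2=\sum_j\|f_{nj}\|^2>0$. Let $g$ be an independent standard normal vector and $f_g=\sum_jg_jf_{nj}$, so that $T_nf_g=g^Tv$ and $E\|f_g\|^2=\sigma^2$. Given $v$, the event $|g^Tv|\ge\|v\|/2$ has probability above $0.6$, and the event $\|f_g\|>2\sigma$ has probability at most $1/4$. Hence
\[
\tfrac13P(\|v\|>4M\sigma)\le P(|T_nf_g|>M\|f_g\|)\le\epsilon.\qedhere
\]
\end{proof}

Every map of the form $f\mapsto\sum_ic_if(Z_i)$ with finite random coefficients is continuous in probability. All maps to which we apply Lemma \ref{lem:ub} have this form.

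\begin{lemma}\label{lem:lln}
Assume (A1) and (A2).
\begin{itemize}
\item[(i)] For every integrable $F$, $\Pn(w_tF)\to EF$ in probability.
\item[(ii)] If (A3) holds, then for nonrandom vector-valued functions $F_n$ of any dimension,
\[
\sqrt n\,\|\Pn(w_tF_n)-EF_n\|=O_p\{(E\|F_n\|^2)^{1/2}\}.
\]
The same bound holds for $\|G_{nt}F_n\|$ when $F_n$ is a function of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A2)(ii), $n_t(s)/n(s)\to\pi_t(s)$, so $\max_iw_{ti}=O_p(1)$. For each $s$, the sum $\sum_iI(A_i=t,S_i=s)\tilde F_{ni}$ is a martingale with second moment at most $nE\|F_n\|^2$. Since the nonzero weights are constant within a stratum,
\begin{equation}\label{eq:mart}
\sqrt n\,\|\Pn(w_t\tilde F_n)\|=O_p\{(E\|F_n\|^2)^{1/2}\}.
\end{equation}

(i) For bounded $F$, apply \eqref{eq:mart} to $\tilde F$. Then approximate $\bar F$ uniformly by simple functions and apply (A2)(ii). For integrable $F$, truncate at $M$. The error is at most $\max_iw_{ti}\cdot\Pn\{|F|I(|F|>M)\}$, which is small for large $M$ by Markov's inequality.

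(ii) Write
\[
\sqrt n\{\Pn(w_tF_n)-EF_n\}=\sqrt n\,\Pn(w_t\tilde F_n)+G_{nt}\bar F_n+\sqrt n(\Pn\bar F_n-E\bar F_n).
\]
Bound the three terms by \eqref{eq:mart}, Lemma \ref{lem:ub}, and Chebyshev's inequality, respectively. Subtracting $\sqrt n(\Pn F_n-EF_n)$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:clt}
Assume (A1) and (A2). Let $u_1,\dots,u_k,g$ be square-integrable, with conditional mean zero given $Z$. Then $\sqrt n\,\Pn(\sum_tw_tu_t+g)$ converges to a centered normal law with variance
\[
\sum_tE\{u_t^2/\pi_t(S)+2u_tg\}+E(g^2).
\]
It is asymptotically independent of any $\cF_0$-measurable sequence that converges in distribution. Replacing $w_{ti}$ by $I(A_i=t)/\pi_t(S_i)$ changes it by $o_p(1)$.
\end{lemma}

\begin{proof}
The last claim follows from the martingale bound used for \eqref{eq:mart}. After the replacement, the summands are martingale differences. Their average conditional variance is
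\[
\Pn\Big[\sum_t\frac{I(A=t)}{\pi_t(S)}E\Big\{\frac{u_t^2}{\pi_t(S)}+2u_tg\,\Big|\,Z\Big\}+E(g^2\mid Z)\Big],
\]
which converges to the stated constant by Lemma \ref{lem:lln}(i). The summands are dominated by a constant times $\sum_t|u_t|+|g|$, so the Lindeberg condition holds. The martingale central limit theorem applies (Hall and Heyde, 1980, Chapter 3). Its hypotheses remain true after conditioning on any events in $\cF_0$ whose probabilities are bounded away from zero. This gives the asymptotic independence.
\end{proof}

The last lemma concerns minimization. A distribution $p$ on the strata generates the additive group $\Gamma(p)$ of integer combinations of $\{\chi(z):p(z)>0\}$. Under \eqref{eq:ps}, $\Lambda_n$ is an irreducible Markov chain on each coset of $\Gamma(p)$, because $\rho<1$.

\begin{lemma}\label{lem:tight}
Let $p^\epsilon=(1-\epsilon)p^0+\epsilon p^1$ for $0<\epsilon\le1/2$, and fix a coset of $\Gamma(p^{1/2})$. For each $\epsilon$, the return times of the chain on this coset have finite second moments. The stationary laws are tight as $\epsilon$ varies.
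\end{lemma}

\begin{proof}
Let $E_0\subset E_1$ be the linear spans of $\Gamma(p^0)$ and $\Gamma(p^{1/2})$. The component of $\Lambda$ orthogonal to $E_1$ is constant and does not affect \eqref{eq:ps}, so we discard it. The one-step drift of $\|\Lambda\|^2$ is
\begin{equation}\label{eq:drift}
3-2q\sum_zp^\epsilon(z)|\chi(z)^T\Lambda|.
\end{equation}
For fixed $\epsilon$ this is at most $3-c_\epsilon\|\Lambda\|$, with $c_\epsilon>0$. Thus $\|\Lambda\|$ has bounded increments and drift below a negative constant outside a finite set. Return times then have geometric tails (Hajek, 1982).

Let $Q$ be the orthogonal projection on $E_1\ominus E_0$. Below, $c,C>0$ do not depend on $\epsilon$. Expression \eqref{eq:drift} is at most $3-c\|\Lambda-Q\Lambda\|$. Since $Q\chi(z)=0$ on the support of $p^0$, the drift of $\|Q\Lambda\|^2/\epsilon$ is at most
\[
3-2q\sum_zp^1(z)\sgn\{\chi(z)^T\Lambda\}\chi(z)^TQ\Lambda\le3-c\|Q\Lambda\|+C\|\Lambda-Q\Lambda\|.
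\]
Here we used $a\sgn(a+b)\ge|a|-2|b|$. For a small fixed $\kappa>0$, the function $\|\Lambda\|^2+\kappa\|Q\Lambda\|^2/\epsilon$ therefore has drift at most $C'-c'\|\Lambda\|$, uniformly in $\epsilon$. So the stationary mean of $\|\Lambda\|$ is at most $C'/c'$ (Meyn and Tweedie, 2009, Theorem 14.3.7).
\end{proof}

\section{Technical Proofs}

\subsection{Proof of Theorem \ref{thm:univ}}

Let $\psi=J_n^{-1/2}\phi_n$, so that $E\|\psi\|^2\le p_n$ and $\|\psi\|\le\zeta_n$. Write $\hat m_t-m_{nt}=\psi^T\delta$. The normal equations for $\hat m_t$ and $m_{nt}$ give
\[
\{I+\Pn(w_t\psi\psi^T)-E(\psi\psi^T)\}\,\delta
=\Pn\{w_t\psi(Y-m_{nt})\}-E\{\psi(Y^{(t)}-m_{nt})\}.
\]
Suppose first that $p_n\zeta_n^2=o(n)$. Since $E\|\psi\|^4\le p_n\zeta_n^2$, Lemma \ref{lem:lln}(ii) shows that the matrix on the left is $I+o_p(1)$ in the Frobenius norm. The function $m_{nt}$ minimizes the penalized squared error, so $E(Y^{(t)}-m_{nt})^2\le E(Y^{(t)})^2$. By the same lemma, the right side is $O_p(\zeta_n/\sqrt n)$. If instead the model is fixed, Lemma \ref{lem:lln}(i) gives $\delta=o_p(1)$. In both cases
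\begin{equation}\label{eq:delta}
\sqrt{p_n}\,\|\delta\|=o_p(1).
\end{equation}
From \eqref{eq:est},
\[
\sqrt n\{\hat\theta_t-\Pn(w_te_t+m_t)\}=-(G_{nt}\psi)^T\delta-G_{nt}(m_{nt}-m_t).
\]
By Lemma \ref{lem:lln}(ii), the first term is $O_p(\sqrt{p_n}\|\delta\|)$ and the second is $O_p(\|m_{nt}-m_t\|)$. This proves \eqref{eq:lin}.

Since $L^2(Z)\subset\cL$, we have $E(e_t\mid Z)=0$, $E(m_t)=\theta_t$, and $\tilde m_u\in\cL$. In particular $E(e_t\tilde m_u)=0$ for all $t,u$. By \eqref{eq:lin}, $\sqrt n(\hat\theta-\theta)=N_n+H_n+o_p(1)$, where
\begin{equation}\label{eq:NH}
N_{nt}=\sqrt n\,\Pn(w_te_t+\tilde m_t),\qquad H_{nt}=\sqrt n\,\Pn(\bar m_t-\theta_t).
\end{equation}
The vector $H_n$ is $\cF_0$-measurable and converges to $N\{0,\var(\bar m)\}$. By Lemma \ref{lem:clt} and the Cram\'er--Wold device, $N_n$ converges jointly to an independent centered normal vector with covariance $\diag[E\{e_t^2/\pi_t(S)\}]+\var(\tilde m)$. The two covariance matrices add up to $V$. \qed

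\subsection{Proofs of Corollaries \ref{cor:one} and \ref{cor:se}}

For the model \eqref{eq:hist}, $\zeta_n^2\le1/\lambda_n=\sqrt n$, so $p_n\zeta_n^2=o(n)$. Let $\mu_n$ be the conditional mean of $Y^{(t)}$ given the cell of $X$. The partitions are nested and generate the Borel sets, so $\mu_n\to E(Y^{(t)}\mid X)$ in $L^2$ by martingale convergence. On a cell $C$ we have $m_{nt}=(1-\eta_n)\mu_n$, where $\eta_n=\lambda_n/\{P(X\in C)+\lambda_n\}$. Now $0\le\eta_n\le1$ and $E\eta_n\le p_n\lambda_n\to0$. Since the $\mu_n^2$ are uniformly integrable, $\|\eta_n\mu_n\|\to0$. This proves Corollary \ref{cor:one}.

For Corollary \ref{cor:se}, Markov's inequality and \eqref{eq:delta} give
\[
\Pn(\hat m_t-m_t)^2\le2\|\delta\|^2\,\Pn\|\psi\|^2+2\,\Pn(m_{nt}-m_t)^2=o_p(1).
\]
The weights are uniformly $O_p(1)$, so we may replace $\hat m_t$ by $m_t$ in $\hat V$. Finally,
\[
\Pn(w_t^2e_t^2)=\sum_s\frac{n(s)}{n_t(s)}\Pn\{w_te_t^2I(S=s)\}\to E\{e_t^2/\pi_t(S)\}
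\]
by Lemma \ref{lem:lln}(i), and the sample covariance matrix of $m(X_i)$ converges to $\var(m)$. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

(i) By (A2)(i), the assignment probabilities cancel from the likelihood ratio of the observed data. A Taylor expansion and Lemma \ref{lem:lln}(i) give
\[
\log\frac{dP_{n,h}}{dP_{n,0}}=\Delta_{n,h}-\frac12\|h\|_*^2+o_p(1),\qquad
\Delta_{n,h}=\sqrt n\,\Pn\Big\{h_0+\sum_tI(A=t)h_t\Big\},
\]
where $\|h\|_*^2=Eh_0^2+\sum_tE\{\pi_t(S)h_t^2\}$. Split $h_0=\tilde h_0+\bar h_0$ and apply Lemma \ref{lem:clt} with $u_t=\pi_t(S)h_t$. It shows that $\Delta_{n,h}$ and $\sqrt n(\hat\theta-\theta)$ are jointly asymptotically normal. The limiting variance of $\Delta_{n,h}$ is $\|h\|_*^2$, and its limiting covariance with the $t$th coordinate is
\[
E\{(m_t-\theta_t)h_0\}+E(e_th_t).
\]
This expression is also the limit of the $t$th coordinate of $\sqrt n(\theta_{n,h}-\theta)$. By Le Cam's third lemma, $\hat\theta$ is regular.

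As a functional of $h$, the expression is represented in $\|\cdot\|_*$ by the element with $m_t-\theta_t$ in position $0$, $e_t/\pi_t(S)$ in position $t$, and zero elsewhere. This element lies in the closure of the set of admissible $h$. The Gram matrix of these $k$ elements is $V_*$. We have thus verified local asymptotic normality and differentiability of the parameter. These are the hypotheses of the convolution and minimax theorems (van der Vaart and Wellner, 1996, Theorems 3.11.2 and 3.11.5), whose conclusions are the two remaining claims.

(ii) Let $d_t=m_t-b_t^TW\in\cL$. By Lemma \ref{lem:lln}(ii), we may replace $\hat b_t$ by $b_t$, and then
\[
\sqrt n(\tilde\theta-\theta)=N_n+H_n+N_n'+D_n+o_p(1),\qquad N'_{nt}=G_{nt}\tilde d_t,\quad D_{nt}=G_{nt}\bar d_t .
\]
All four terms are tight, and $(H_n,D_n)$ is $\cF_0$-measurable. By Lemma \ref{lem:clt}, $(N_n,N_n')$ converges to a centered normal pair $(N,N')$. The covariance of $N_t$ and $N'_u$ is
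\[
I(t=u)E(e_t\tilde d_t)/\pi_t-E(e_t\tilde d_u)+E(\tilde m_t\tilde d_u)-E(\tilde m_t\tilde d_u)=0,
\]
because $\tilde d_u\in\cL$. Passing to a further subsequence, we can write $\xi=N+H+N'+D$ in law, where $N$, $N'$ and $(H,D)$ are independent and $N+H\sim N(0,V)$.

Under (A5)(b), identity \eqref{eq:id} shows that $D_n$ differs by $o_p(1)$ from a uniformly integrable sequence with conditional mean zero given the $Z_j$'s. Hence $E(D\mid H)=0$. Under (A5)(c), the same identity shows that $D$ is centered normal and independent of $H$. In both cases, Jensen's inequality given $(N,H)$ yields $E\ell(\xi)\ge E\ell(N+H)$.

Under (A5)(a), $\pi_t=1/k$. Choose the subsequence so that the whole array $(G_{nu}\bar d_t)_{u,t}$ converges jointly with $H_n$, say to $(D_{ut})$. Since $\sum_un_uG_{nu}f=0$ when no arm is empty, $\sum_uD_{ut}=0$. For a permutation $\sigma$ of the arms, let $D^\sigma=(D_{\sigma(t),t})_t$. Then $(H,D^\sigma)$ has the law of $(H,D)$, and the average of $D^\sigma$ over all $\sigma$ is zero. Convexity gives $E\ell(\xi)\ge E\ell(N+H+N')\ge E\ell(N+H)$. \qed

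\subsection{Proof of Theorem \ref{thm:sharp}}

(i) Sufficiency is Theorem \ref{thm:univ}. For necessity, we construct two families of models that have only the functions of $S$ in common, so that each detects the imbalance that the other absorbs.

Let $v_1,v_2,\dots$ be an orthonormal basis of $L^2(Z)\ominus L^2(S)$ consisting of bounded functions. Choose disjoint infinite sets $I_1,I_2,\dots$ of indices and numbers $\alpha_l>0$ with $\sum_l\alpha_l\|v_l\|_\infty<1$. Define the bounded functions
\[
v_j'=v_j+\sum_{l\in I_j}\alpha_lv_l .
\]
The map $v_j\mapsto v_j'$ differs from the identity by an operator of norm at most $(\sum_l\alpha_l^2)^{1/2}<1$. So the $v_j'$ also span a dense subspace.

Let $E_j$ and $E_j'$ be the spans of the first $j$ members of the two sequences. A nonzero element of $E_j'$ has infinitely many nonzero coordinates in the basis $(v_l)$, so $E_j\cap E_j'=\{0\}$. Hence the largest inner product $\kappa_j$ between unit vectors of $E_j$ and $E_j'$ is less than one.

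Consider the working models $L^2(S)\oplus E_j$ and $L^2(S)\oplus E'_j$, and fix an arm $t$. For the response $f(Z)$, let $\hat\Pi_jf$ and $\hat\Pi_j'f$ be the components of the two fits in $E_j$ and $E_j'$. For fixed $j$ and $f$, they converge to the corresponding orthogonal projections by Lemma \ref{lem:lln}(i).

Suppose that $G_{nt}f_0$ is not tight for some $f_0$. Then there are $\epsilon>0$ and $n_1<n_2<\cdots$ such that, at $n=n_j$:
\begin{itemize}
\item $P\{|G_{nt}f_0|>j/(1-\kappa_j)\}>\epsilon$;
\item both models with index $j$ have $p\zeta^2\le n_j/j$;
\item with probability at least $1-1/j$, all $n_t(s)$ are positive, $\|\hat\Pi_jf_0\|\le\|f_0\|+1$, and the restrictions of $\hat\Pi_j'$ to $E_j$ and of $\hat\Pi_j$ to $E_j'$ have norm at most $(1+\kappa_j)/2$.
\end{itemize}
Use the models with index $j$ for $n_j\le n<n_{j+1}$. Both resulting sequences are of the kind allowed in the theorem. Let $T_nf$ and $T_n'f$ denote $\sqrt n(\hat\theta_t-\Pn f)$ for the two sequences. By hypothesis, both are $O_p(1)$ for every $f$.

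When all $n_t(s)$ are positive, $G_{nt}$ vanishes on $L^2(S)$, so
\[
G_{nt}f=T_nf+G_{nt}\hat\Pi_jf=T_n'f+G_{nt}\hat\Pi_j'f .
\]
Write $\|\cdot\|_E$ for the norm of a functional restricted to $E$. At $n=n_j$, on the event in the third item,
\[
\|G_{nt}\|_{E_j}\le\|T_n'\|_{E_j}+\frac{1+\kappa_j}2\|G_{nt}\|_{E_j'},\qquad
\|G_{nt}\|_{E_j'}\le\|T_n\|_{E_j'}+\frac{1+\kappa_j}2\|G_{nt}\|_{E_j}.
\]
Lemma \ref{lem:ub}, applied to orthonormal bases, shows that $\|T_n'\|_{E_j}$ and $\|T_n\|_{E_j'}$ are $O_p(\sqrt j)$. Adding the two inequalities gives $\|G_{nt}\|_{E_j}=O_p\{\sqrt j/(1-\kappa_j)\}$. Therefore
\[
|G_{nt}f_0|\le|T_nf_0|+(\|f_0\|+1)\|G_{nt}\|_{E_j}=O_p\{\sqrt j/(1-\kappa_j)\},
\]
which contradicts the first item.

(ii) Choose $n_1<n_2<\cdots$ with $\nu_{n_j}\ge4^j$ and $l_j=16^j/n_j\le2^{-j}$. Take disjoint intervals $B_j\subset(0,1)$ of lengths $l_j$. When $n=n_j$, one fair coin assigns all patients in $B_j$ to the same arm. All other assignments, and all assignments for other $n$, use independent fair coins. At $n=n_j$,
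\[
n^{-1}E\Big[\sum_i\{I(A_i=1)-\tfrac12\}f(Z_i)\Big]^2\le\big(\tfrac12+\tfrac14nl_j\big)\|f\|^2\le16^j\|f\|^2 .
\]
Since $16^j/n_j\to0$, this gives (A2)(ii). By \eqref{eq:id}, it also gives $G_{nt}f=O_p(\nu_n)$.

For signs $\sigma_j=\pm1$, let $Y^{(2)}=0$ and $Y^{(1)}=\sum_j\sigma_j2^{-j}l_j^{-1/2}I(Z\in B_j)$, which is square-integrable. Flipping $\sigma_j$ changes $\theta_1$ by $2^{j+1}/\sqrt{n_j}$. At $n=n_j$, with probability $1/2$ all patients in $B_j$ are in arm 2, and then the data do not depend on $\sigma_j$. Thus, for any estimator and independent fair signs,
\[
E_\sigma P_\sigma\big(\sqrt{n_j}\,|\tilde\theta_1-\theta_1|\ge2^j\big)\ge1/4 .
\]
By the reverse Fatou lemma, there is one sequence of signs for which the upper limit of these probabilities is at least $1/4$. For this response, $\tilde\theta$ is not root-$n$ consistent.

(iii) Write $K=K_n$ and $\delta=(K/n)^{1/2}$, and take $n$ so large that $\delta\le1/2$. Draw an independent fair sign $\sigma_C$ for each cell $C$. Given the signs, assign the patients independently. The probability of arm 1 is $1/2+\sigma_C\delta$ in the left half of $C$ and $1/2$ in the right half. This scheme satisfies (A5)(a). It satisfies \eqref{eq:suff} because
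\[
E\Big[\sum_i\{I(A_i=1)-\tfrac12\}f(Z_i)\Big]^2\le\Big\{\frac n4+\delta^2\Big(n+\frac{n^2}{2K}\Big)\Big\}\|f\|^2\le n\|f\|^2 .
\]
Suppose that $\hat\theta_1$ is root-$n$ consistent for every response $f(Z)$. By Lemma \ref{lem:ub}, $\hat\theta_1=O_p(n^{-1/2})$ also for the varying response $R_n$ that equals $1$ on left halves and $-1$ on right halves, since $\|R_n\|=1$ and $ER_n=0$.

By Chernoff's bound, with probability tending to one every cell has $n(C)\le2n/K$ patients, of whom at least $n/(4K)$ are in arm 1. Then $\hat\theta_1$ is the average of the arm-1 cell means with weights $n(C)/n$. Condition on the signs and on the cell and arm of every patient. The arm-1 responses in $C$ are then independent with mean $\sigma_C\delta/(1+\sigma_C\delta)$. So $\hat\theta_1$ has conditional variance at most $16/n$, and its conditional mean is
\[
\frac{1}{1-\delta^2}\Big\{\delta\sum_C\sigma_C\frac{n(C)}n-\delta^2\Big\}=-\frac{\delta^2}{1-\delta^2}+O_p(n^{-1/2}).
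\]
The last step uses the independence of the signs and the cell sizes. Since $\sqrt n\,\delta^2=K/\sqrt n\to\infty$, this is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:min}}

Consider the four strata
\[
z_1=(1,1,2),\quad z_2=(2,2,1),\quad z_3=(1,1,1),\quad z_4=(2,2,2),
\]
and let $f$ be the indicator of $\{z_3,z_4\}$. Let $\Gamma_0$ be the group generated by $\chi(z_1),\dots,\chi(z_4)$, and let $\cC=-\chi(1,1,3)+\Gamma_0$.

\medskip\noindent{\it Step 1: on $\cC$, the sum $\sum_iT_if(Z_i)$ can have a nonzero drift.}
On $\cC$, the first two factors have the same marginal imbalances $r_1,r_2$. The third factor has imbalances $c_1,c_2,-1$. Put $d_1=c_2-r_1$ and $d_2=c_1-r_2$. Then $d_1+d_2=1$, and $(r_1,r_2,d_1)$ ranges over $\mathbb{Z}^3$. The scores $x_l=\chi(z_l)^T\Lambda$ are
\[
x_1=3r_1+d_1,\quad x_2=3r_2+d_2,\quad x_3=2r_1+r_2+d_2,\quad x_4=r_1+2r_2+d_1 .
\]
A patient in $z_1$ or $z_2$ changes only $r_1$ or $r_2$, respectively. A patient in $z_3$ changes $d_1$ by $-T$, and one in $z_4$ changes it by $T$.

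Give probability $(1-\eta)/2$ to each of $z_1,z_2$ and $\eta/2$ to each of $z_3,z_4$. The stationary mean of $Tf(Z)$ on $\cC$ is
\[
J_\eta=-\tfrac12q\eta\,E(\sgn x_3+\sgn x_4).
\]
By Lemma \ref{lem:tight}, the stationary laws converge to a law $\mu$ along some sequence $\eta\to0$. The limit is invariant for the chain with $\eta=0$. In that chain $d_1$ is frozen, and $x_1$ and $x_2$ are biased-coin walks (Efron, 1971) with steps $\pm3$. So under $\mu$, given $d_1$, they are independent and have their stationary laws.

With $\omega=(1-\rho)/\rho$, detailed balance gives these laws for $l=1,2$:
\begin{itemize}
\item if $3\mid d_l$, then $x_l$ has mass $(1-\omega)/2$ at $0$ and $(1-\omega^2)\omega^{i-1}/4$ at each of $\pm3i$, $i\ge1$;
\item otherwise, on each side of $0$, the $i$th closest point of $d_l+3\mathbb{Z}$ has mass $(1-\omega)\omega^{i-1}/2$.
\end{itemize}
Let $a_j$ and $a'_j$ be the means of $\sgn x_3$ and $\sgn x_4$ under these laws when $d_1=j$, and let $\mu_j=\mu(d_1=j)$. For $\eta>0$, the stationary flows from $d_1=j$ to $d_1=j+1$ and back are equal. Dividing by $\eta$ and passing to the limit gives
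\[
\mu_ju_j=\mu_{j+1}(1-u_{j+1}),\qquad u_j=\tfrac12+\tfrac14q(a_j-a'_j)\in[1-\rho,\rho].
\]
Exchanging $(r_1,d_1)$ with $(r_2,d_2)$ shows that $a_{1-j}=a'_j$. Hence $u_{1-j}=1-u_j$ and $\mu_{1-j}=\mu_j>0$. It follows that $J_\eta/\eta\to-q\mu_1\Phi(\omega)$, where
\[
\Phi(\omega)=\sum_{j\ge1}(a_j+a'_j)\prod_{l=1}^{j-1}\frac{u_l}{1-u_{l+1}} .
\]

We evaluate this expression at $\omega=0$, where $q=1$. We will use the identities
\begin{equation}\label{eq:x34}
x_3=\tfrac13(2x_1+x_2)-\tfrac23(2j-1),\qquad x_4=\tfrac13(x_1+2x_2)+\tfrac23(2j-1).
\end{equation}
For $j=1$, $r_1$ is uniform on $\{-1,0\}$, and $r_2$ takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. For $j=2$, $r_1$ is uniform on $\{-1,0\}$ and $r_2$ is uniform on $\{0,1\}$. For $j\ge3$, the bounds $|x_1|,|x_2|\le3$ and \eqref{eq:x34} give $x_3<0<x_4$. Therefore
\[
\begin{array}{c|ccc}
j&1&2&\ge3\\\hline
a_j&-1/2&-3/4&-1\\
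a'_j&1/4&1&1\\
u_j&5/16&1/16&0
\end{array}
\qquad\qquad
\Phi(0)=-\frac14+\frac14\cdot\frac{5/16}{15/16}=-\frac16 .
\]

The series that define $a_j$ and $a'_j$ are analytic in the disk $|\omega|<1$, and so is $q=(1-\omega)/(1+\omega)$. By \eqref{eq:x34} and the geometric tails, $a_j\to-1$ and $a'_j\to1$ locally uniformly as $j\to\infty$. Hence $u_j/(1-u_{j+1})\to\omega$ locally uniformly. No denominator vanishes at a real $\omega\in[0,1)$. So the series for $\Phi$ converges uniformly in a complex neighborhood of each such point, and $\Phi$ is analytic on $[0,1)$. Since $\Phi(0)\ne0$, it has finitely many zeros in each compact subinterval.

Let $\mathcal{E}$ be the corresponding set of values of $\rho$. For $\rho\notin\mathcal{E}$, fix $\eta$ with $J=J_\eta\ne0$, and call the resulting distribution on the four strata $p^0$.

\medskip\noindent{\it Step 2: rare strata turn this drift into variance.}
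Let $p^1$ be uniform on the twelve strata, and let $p^\epsilon=(1-\epsilon)p^0+\epsilon p^1$. The chain started at $0$ lives on $\Gamma(p^1)\supset\cC$. Denote its stationary law by $\mu^\epsilon$.

Let $\cC'$ and $\cC''=\cC'\pm\chi(z)$ be distinct cosets of $\Gamma_0$. The stationary flow out of $\cC''$ is at most $\epsilon\mu^\epsilon(\cC'')$, and the flow into it is at least $\epsilon(1-\rho)\mu^\epsilon(\cC')/12$. Hence
\[
\mu^\epsilon(\cC'')\ge(1-\rho)\mu^\epsilon(\cC')/12 .
\]
By Lemma \ref{lem:tight}, a fixed finite set of cosets carries mass at least $1/2$ for all $\epsilon$. Each of them is joined to $\cC$ by finitely many such steps, so $\inf_\epsilon\mu^\epsilon(\cC)>0$. By tightness again, there are a state $x\in\cC$ and a sequence $\epsilon\to0$ along which $\mu^\epsilon(x)\ge c>0$.

Start the chain at $x$, let $\tau$ be the return time, and let $U=\sum_{i\le\tau}T_if(Z_i)$. The law $\mu^\epsilon$ is symmetric under $\Lambda\mapsto-\Lambda$. So $Tf(Z)$ has stationary mean zero, and $E^\epsilon U=0$. Since $E^\epsilon\tau^2<\infty$, the regenerative central limit theorem (Chung, 1967, Part I, \S16) gives, from any initial state,
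\[
n^{-1/2}\sum_{i\le n}T_if(Z_i)\to N(0,\sigma_\epsilon^2),\qquad\sigma_\epsilon^2=\mu^\epsilon(x)E^\epsilon(U^2).
\]
Let $R$ be the event that some patient in the cycle is drawn from the mixture component $p^1$. Write $E^0$ for expectation under $p^0$, for which $E^0\tau<\infty$ by Lemma \ref{lem:tight}. Then
\[
P^\epsilon(R)=1-E^0(1-\epsilon)^\tau\le\epsilon E^0\tau,\qquad
E^\epsilon(U;R^c)=E^0\{U(1-\epsilon)^\tau\}\to E^0U=JE^0\tau\ne0,
\]
where the limit follows by dominated convergence. Since $E^\epsilon(U;R)=-E^\epsilon(U;R^c)$, the Cauchy--Schwarz inequality yields
\[
\sigma^2_\epsilon\ge c\,\frac{\{E^\epsilon(U;R^c)\}^2}{P^\epsilon(R)}\ge\frac{cJ^2E^0\tau+o(1)}{\epsilon}\to\infty .
\]

\medskip\noindent{\it Step 3: the estimators.}
Fix $\epsilon$ with $\sigma_\epsilon^2\ge M$, where we may assume $M>0$. Let $f^\perp$ be the residual of $f$ after projection on the span of $\chi$ in $L^2(p^\epsilon)$, and set $Y^{(1)}=Y^{(2)}=f^\perp(Z)$. Then $Ef^\perp=0$ and $E(f^\perp)^2\le1$. Since $\Lambda_n=O_p(1)$,
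\[
\sqrt n(\bar Y_1-\bar Y_2)=2n^{-1/2}\sum_iT_if(Z_i)+o_p(1)\to N(0,4\sigma_\epsilon^2).
\]
In particular $f^\perp\ne0$. The main-effect covariates have arm means within $O_p(1/n)$ of their overall means, and the fitted slopes are $O_p(1)$. So ANCOVA and ANHECOVA with main effects have the same limit. Under simple randomization their population slopes are zero, and all three contrasts have asymptotic variance $4E(f^\perp)^2\le4$. The ratio of the variances is therefore at least $M$.

Finally, the ergodic theorem and the symmetry of $\mu^\epsilon$ give $n_t(z)/n(z)\to1/2$. So under minimization, the simple randomization variance estimators still converge to $4E(f^\perp)^2$. This proves the statement on type I error that follows the theorem. \qed

\end{document}
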